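\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Curved Ovsienko--Redou operators with any number of arguments}
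\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any number of arguments and all weights, we compute the dimension of the space of conformally invariant polydifferential operators of total order $2k\le n$ on the $n$-sphere. We show that each of these operators has a curved analogue, induced by a tangential operator on the ambient space. When $2k>n$, curved analogues exist for all weights if $n$ is odd, and for all but finitely many weights if $n$ is even. As an application, we count the formally self-adjoint operators. For tridifferential operators of order at least twelve, there are more than Case and Cieslak predicted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The linear and bilinear conformally invariant differential operators between densities on the $n$-sphere are completely known. The linear ones are the conformal powers of the Laplacian. Graham, Jenne, Mason and Sparling~\cite{GJMS} used the Fefferman--Graham ambient space~\cite{FG} to extend them to all conformal manifolds, provided that the order is at most $n$ when $n$ is even. The bilinear ones were found by Ovsienko and Redou~\cite{OR} for generic weights and by Clerc~\cite{Cl1,Cl2} in general. Case, Lin and Yuan~\cite[Theorems~1.1--1.3]{CLY} classified the tangential bidifferential operators of total order $2k\le n$ built from the ambient Laplacian. These form a space of dimension one, two or three, according to the weights, and they extend the operators of Ovsienko--Redou and Clerc to curved manifolds.

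Less is known when there are more arguments. Bouarroudj~\cite{Bo} studied ternary operators on flat space. Alexakis~\cite{Al} constructed nonlinear operators from harmonic extensions and proved completeness results for them, under restrictions at the weights where such extensions are obstructed. Case and Cieslak~\cite{CC} constructed, for all weights, a $(k+1)$-parameter family of tangential tridifferential operators of total order $2k$, and suggested that the dependence of the dimension on the weights should be computable. For the analogous question about $\mathfrak{sl}(2)$-invariant operators on the line, see Mtaouaa~\cite{Mt}.

In this article we extend the classification of Case, Lin and Yuan to any number of arguments. We also show that the hypothesis $2k\le n$ is almost never needed for the existence of curved analogues.

Fix integers $n\ge3$, $r\ge2$ and $k\ge1$, and let $\mE[w]$ denote the conformal densities of weight $w$. Given $\mathbf w=(w_1,\dots,w_r)\in\bR^r$, let $\mD_k(\mathbf w)$ be the space of polydifferential operators
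\[
 D\colon\mE[w_1]\otimes\dots\otimes\mE[w_r]\to\mE[w_1+\dots+w_r-2k]
\]
on $S^n$ which commute with the full conformal group. Define one more weight $w_0$ by
\begin{equation}
 \label{eqn:sum}
 w_0+w_1+\dots+w_r=2k-n .
\end{equation}
Then the Dirichlet form $\int u_0\,D(u_1\otimes\dots\otimes u_r)$, $u_i\in\mE[w_i]$, is conformally invariant, and the $r+1$ weights play symmetric roles. Write $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$, and set
\[
 \mI_k:=\Bigl\{\ell-\frac n2 : \ell=1,\dots,k\Bigr\},\qquad d:=\binom{k+\binom r2-1}{k}.
\]

We begin with the dimension of $\mD_k(\mathbf w)$.

\begin{theorem}
\label{dimension}
Let $k\le n/2$ and $\mathbf w\in\bR^r$. Then $\dim\mD_k(\mathbf w)=d$, except possibly in the following three cases.
\begin{enumerate}
\item Suppose that, after reordering $w_0,\dots,w_r$, the weights $w_0=\ell_0-\frac n2$ and $w_1=\ell_1-\frac n2$ are negative elements of $\mI_k$ with $\ell_1\le\ell_0$, and that $w_2,\dots,w_r\in\bN_0$. Then
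\[
 \dim\mD_k(\mathbf w)=d+c(k-\ell_1)-c(k),
\]
where $c(e)$ is the number of symmetric matrices $(m_{ij})_{2\le i,j\le r}$ with entries in $\bN_0$ such that $\sum_{i\le j}m_{ij}=e$ and $\sum_im_{ij}\le w_j$ for every $j$.
\item Suppose that $n=2k$, that exactly one of $w_0,\dots,w_r$ lies outside $\bN_0$, and that this weight lies in $\mI_k$. Then
\[
 \dim\mD_k(\mathbf w)=d+\#\{i\in\{0,\dots,r\}:w_i=0\}.
\]
\item Suppose that $n=2k$ and $w_0=\dots=w_r=0$. Then $\dim\mD_k(\mathbf w)=d+r$.
\end{enumerate}
\end{theorem}

If $r=2$, then $d=1$, and in the first case $c(k-\ell_1)-c(k)$ equals $1$ when $w_2<k$ and $0$ otherwise. This gives the trichotomy of~\cite{CLY}. If $r=3$, then $d=\binom{k+2}{2}$, to be compared with the $k+1$ parameters of~\cite{CC}.

A \emph{curved analogue} of $D\in\mD_k(\mathbf w)$ is a natural polydifferential operator $D^g$ on $n$-manifolds which equals $D$ at the Euclidean metric and satisfies
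\[
 D^{e^{2\Upsilon}g}\bigl(e^{w_1\Upsilon}u_1\otimes\dots\otimes e^{w_r\Upsilon}u_r\bigr)=e^{(w_1+\dots+w_r-2k)\Upsilon}D^g(u_1\otimes\dots\otimes u_r).
\]
Here \emph{natural} means given by a universal linear combination of complete contractions of covariant derivatives of the curvature and of the $u_i$.

In place of nested ambient Laplacians, we use symmetrized covariant derivatives. Let $A_k$ be the space of homogeneous polynomials of degree $k$ in variables $y_{ij}=y_{ji}$, $1\le i,j\le r$. To a monomial in $A_k$ associate the complete contraction of symmetrized ambient covariant derivatives of $\cu_1,\dots,\cu_r$ in which each factor $y_{ij}$ pairs one derivative of $\cu_i$ with one derivative of $\cu_j$. By linearity, each $P\in A_k$ gives an ambient operator $\cD_P$.

\begin{theorem}
\label{curved}
Suppose that $n$ is odd or that $k\le n/2$. For every $\mathbf w\in\bR^r$, every element of $\mD_k(\mathbf w)$ has a curved analogue.

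If $k\le n/2$, then the polynomials $P\in A_k$ for which $\cD_P$ is tangential on functions of homogeneities $w_1,\dots,w_r$ form a space isomorphic to $\mD_k(\mathbf w)$, and these operators $\cD_P$ induce the curved analogues.
\end{theorem}

Thus Theorem~\ref{dimension} also gives the dimension of this space of tangential operators; the linear equations which define it are in Lemma~\ref{system}. The proof of Theorem~\ref{curved} rests on the observation that the ambient exponential map sends the null cone of a tangent space onto the metric cone, locally, and intertwines the dilations. No harmonic extension is involved, so no weights are excluded. The idea of reducing curved questions to algebra in a single ambient tangent space is familiar from parabolic invariant theory~\cite{BEGr}. For $r=2$, our operators agree with those of~\cite{CLY} on conformally flat manifolds; we do not claim that they agree in general.

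When $n$ is even and $k>n/2$, the ambient metric is not determined to high enough order. A different construction gives the following result.

\begin{theorem}
\label{supercritical}
Let $n$ be even and let $k\in\bN$ be arbitrary. If $w_i+\frac n2\notin\bN$ for at least one $i\in\{0,\dots,r\}$, then every element of $\mD_k(\mathbf w)$ has a curved analogue.
\end{theorem}

By~\eqref{eqn:sum}, only finitely many $\mathbf w$ are excluded for given $n$, $r$ and $k$. Some exclusion is necessary. Indeed, Gover and Hirachi~\cite{GH} proved that if $n\ge4$ is even and $k>n/2$, then no natural conformally invariant operator between densities has principal part $\Delta^k$. Setting $u_2=\dots=u_r=1$ then shows that $u_2\cdots u_r\,\Delta^ku_1$, with $\mathbf w=(k-\frac n2,0,\dots,0)$, has no curved analogue. For $k>n/2$ we do not decide which operators have curved analogues at the excluded weights.

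Kroeske~\cite{Kr} constructed bilinear pairings on parabolic geometries away from certain excluded weights. The point of Theorem~\ref{supercritical} is that it covers every flat operator and restricts only one of the $r+1$ weights. Its proof uses tractor operators, in the spirit of~\cite{ER,Go}.

We next consider operators which are \emph{formally self-adjoint}, meaning that the Dirichlet form is symmetric. The curved operators of~\cite{CLY} with $w_0=w_1=w_2$ have this property, as was proved by Case and Yan~\cite{CY} and again by Chern and Yan~\cite{ChY}. Case and Cieslak~\cite[Section~1]{CC} expected that, for $r=3$ and $2k<n$, the formally self-adjoint operators on $S^n$ form a space of dimension $k$. Let $\mM_r$ be the space of symmetric $(r+1)\times(r+1)$ matrices whose diagonal entries and row sums vanish. The symmetric group $\mathfrak S_{r+1}$ acts on it by permuting indices.

\begin{theorem}
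\label{fsa}
Let $n>2k$ and $w_1=\dots=w_r=-\frac{n-2k}{r+1}$. The formally self-adjoint elements of $\mD_k(\mathbf w)$ form a space of dimension
\[
 \sum_{j=0}^k\dim\bigl(\Sym^j\mM_r\bigr)^{\mathfrak S_{r+1}},
\]
and each of them has a formally self-adjoint curved analogue. If $r=3$, this dimension is $\#\{(a,b)\in\bN_0^2:2a+3b\le k\}$.
\end{theorem}

The last number equals $k$ for $k\le5$, equals $7$ for $k=6$, and exceeds $k$ from then on. Hence the expectation of Case and Cieslak holds exactly when $k\le5$.

The remaining sections are arranged as follows.

Section~\ref{sec:bg} reviews the flat model, the ambient metric and tractors.

Section~\ref{sec:flat} contains the proof of Theorem~\ref{dimension}.

Sections~\ref{sec:ambient} and~\ref{sec:tractor} contain the proofs of Theorems~\ref{curved} and~\ref{supercritical}, respectively.

Section~\ref{sec:fsa} contains the proof of Theorem~\ref{fsa}.

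\section{Background}
\label{sec:bg}

We first recall the standard algebraic description of invariant operators on the sphere, which is dual to the description by singular vectors in generalized Verma modules (cf.\ \cite{KOSS,Kr}).

Let $V=\bR^{n+1,1}$, with coordinates $\xi=(\xi^+,\xi',\xi^-)$ such that $|\xi|^2=2\xi^+\xi^-+|\xi'|^2$. A density of weight $w$ on $S^n$ is a function on the forward null cone which is homogeneous of degree $w$. We regard it as a function on $\bR^n$ by means of the section $x\mapsto(1,x,-|x|^2/2)$. The stabilizer $H$ of the ray through $o:=(1,0,0)$ is generated by $O(n)$, the dilations and the special conformal transformations. The last act infinitesimally by the commuting operators
\[
 K_a:=2x_a(E-w)-|x|^2\partial_a,\qquad E:=\sum_bx_b\partial_b .
\]
Set $\mS:=\bR[K_1,\dots,K_n]$ and $q:=\sum_aK_a^2$. By a \emph{module} we mean a graded $\mS$-module with a compatible action of $O(n)$. The $K_a$ act on tensor products by the Leibniz rule. For a module $N$, we write $KN:=\sum_aK_aN$, and we write $N^{(e)}$ for the space of $O(n)$-invariant elements of degree $2e$. Let $J(w)$ be the module $\bR[x]$ with the above action.

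An invariant operator is equivalent to its value at $o$, which is an $H$-equivariant functional on jets. Hence $\mD_k(\mathbf w)$ is the space of functionals $\lambda$ on $J:=J(w_1)\otimes\dots\otimes J(w_r)$ which are $O(n)$-invariant, are supported in degree $2k$, and annihilate $KJ$. That is,
\begin{equation}
 \label{eqn:dual}
 \mD_k(\mathbf w)\cong\bigl((J/KJ)^{(k)}\bigr)^\ast .
\end{equation}
By Weyl's fundamental theorems~\cite{We}, the $O(n)$-invariant polynomials in several vectors are polynomials in their inner products, and the inner products satisfy no relation of degree at most $n$. Thus $\lambda(\varphi)=P(\partial_{x_i}\cdot\partial_{x_j})\varphi(0)$ for some $P\in A_k$, which is unique if $k\le n$. We call $P$ the \emph{symbol}, and write $y_{ij}=p_i\cdot p_j$.

Permuting the slots of the Dirichlet form and integrating by parts turns an invariant operator into an invariant operator for the permuted weights. The same is true of natural operators on curved manifolds. Therefore both $\dim\mD_k(\mathbf w)$ and the existence of curved analogues are unaffected by reordering $w_0,\dots,w_r$.

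Now let $(M^n,[g])$ be a conformal manifold, with metric cone $\mG=\{(x,t^2g_x)\}\cong\bR_+\times M$. Then $\mE[w]$ consists of the functions on $\mG$ which are homogeneous of degree $w$ in $t$. A family $g_\rho$ of metrics with $g_0=g$ defines a metric
\begin{equation}
 \label{eqn:normal}
 \cg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\end{equation}
on a neighborhood $\cmG$ of $\mG=\{\rho=0\}$ in $\mG\times\bR$. For any such family, $X:=t\partial_t$ satisfies $\widetilde\nabla X=\mathrm{Id}$, and $Q:=|X|^2=2\rho t^2$ is a defining function for $\mG$. An operator on homogeneous functions on $\cmG$ is \emph{tangential} if its values on $\mG$ are determined by the values of its arguments on $\mG$. Write $g^{(j)}:=\partial_\rho^jg_\rho|_{\rho=0}$. We need the following results of Fefferman and Graham~\cite[Chapters~2 and~3]{FG}.
\begin{itemize}
\item[(A1)] Every $g$ has an ambient metric of the form~\eqref{eqn:normal}. For any such ambient metric, $g^{(j)}$ is given by a universal natural tensor of $g$ if $n$ is odd or $j<n/2$. If $n$ is even, the same holds for $\tr_gg^{(n/2)}$. For the Euclidean metric one may take $g_\rho=g$, and then $\cmG$ is an open subset of $V$.
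\item[(A2)] Given such a $\cg$ and another metric $\widehat g\in[g]$, there is a dilation-equivariant diffeomorphism near $\mG$, equal to the identity on $\mG$, which pulls $\cg$ back to an ambient metric of the form~\eqref{eqn:normal} relative to $\widehat g$.
\end{itemize}

Finally, we recall some tractor calculus~\cite{BEGo,Go}. Every conformal manifold of dimension $n\ge3$ carries a canonical principal $H$-bundle. The tractor bundle $\mT$ is associated to $V$, and the density bundles are associated to characters of $H$. So $H$-equivariant maps between weighted tensor representations induce natural, conformally invariant bundle maps. On tractor fields of any rank and any weight $w$ there are two natural, conformally invariant operators: the Thomas operator $\mathsf D_A$, which lowers the weight by one, and the double-$D$ operator $\mathbb D_{AB}$, which preserves it. On the sphere they act componentwise by
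\begin{equation}
 \label{eqn:tractor}
 \mathsf D_A=(n+2w-2)\partial_A-\xi_A\Delta_V,\qquad \mathbb D_{AB}=\xi_A\partial_B-\xi_B\partial_A .
\end{equation}

\begin{remark}
We write everything in Riemannian signature, but the results hold in every signature. The conditions on a symbol are polynomial identities which become independent of the signature after complexification, and the curved constructions do not use definiteness.
\end{remark}

\section{Classification on the sphere}
\label{sec:flat}

We first write the condition $\lambda(KJ)=0$ as a linear system for the symbol. Set $\partial_{ij}:=(1+\delta_{ij})\partial/\partial y_{ij}$ and $E_i:=\sum_jy_{ij}\partial_{ij}$. For $1\le j\le r$, define $T_j\colon A_k\to A_{k-1}$ by
\begin{equation}
 \label{eqn:T}
 T_j:=(2w_j+n-2-y_{jj}\partial_{jj})\partial_{jj}+2\sum_{i\ne j}(w_i-E_i)\partial_{ij}+\sum_{i,m\ne j}y_{im}\partial_{ij}\partial_{jm}.
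\end{equation}

\begin{lemma}
\label{system}
\begin{enumerate}
\item If $k\le n$, then $P\in A_k$ is the symbol of an element of $\mD_k(\mathbf w)$ if and only if $T_1P=\dots=T_rP=0$.
\item For any real value of the parameter $n$, a solution of this system is determined by the coefficients of those monomials in which each $y_{jj}$ has exponent $0$ or $w_j+\frac n2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\lambda\circ K_a$ has symbol $\sum_i\bigl(2(p_i\cdot\partial_{p_i}-w_i)\partial_{p_{ia}}-p_{ia}\Delta_{p_i}\bigr)P$. The chain rule gives
\begin{equation}
 \label{eqn:chain}
 \partial_{p_{ia}}P=\sum_jp_{ja}\partial_{ij}P,\qquad \Delta_{p_j}P=n\partial_{jj}P+\sum_{i,m}y_{im}\partial_{ij}\partial_{jm}P .
\end{equation}
Hence this symbol is $-\sum_jp_{ja}T_jP$. After contraction with an auxiliary vector, it becomes a polynomial of degree $k\le n$ in inner products. So it vanishes if and only if every $T_jP$ does.

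Grade polynomials by their total degree in $y_{11},\dots,y_{rr}$. Only the first term of~\eqref{eqn:T} lowers this degree. If $f$ is free of $y_{jj}$, that term sends $y_{jj}^sf$ to
\begin{equation}
 \label{eqn:triangular}
 2s(2w_j+n-2s)y_{jj}^{s-1}f .
\end{equation}
The lowest-degree part of a nonzero solution is killed by the first term of every $T_j$, and so consists of monomials of the stated kind.
\end{proof}

To count solutions we study the module $J(w)$. Let $\mH_m$ be the space of homogeneous harmonic polynomials of degree $m$. Multiplication by $|x|^2$ is an $\mS$-linear map $J(w-1)\to J(w)$, so the ideals $|x|^{2s}J(w)$ are submodules. Identify each quotient $|x|^{2s}J(w)/|x|^{2s+2}J(w)$ with $R:=\bR[x]/(|x|^2)$. On the elements of degree $m$ in the $s$-th copy of $R$,
\begin{equation}
 \label{eqn:graded}
 K_a=2(s+m-w)x_a .
\end{equation}
Moreover, the Kelvin transform $u\mapsto|x|^{2w}u(x/|x|^2)$ conjugates $K_a$ to $-\partial_a$, and hence $q$ to the Laplacian. This yields
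\begin{equation}
 \label{eqn:q}
 q\bigl(|x|^{2s}h\bigr)=2(w-s-m)(2w+n-2-2s)|x|^{2s+2}h,\qquad h\in\mH_m .
\end{equation}
If $w\in\bN_0$, then the restrictions of the homogeneous polynomials of degree $w$ on $V$ form the submodule
\[
 F_w:=\bigoplus_{s+m\le w}|x|^{2s}\mH_m\subset J(w).
\]
It is isomorphic to the space of harmonic polynomials of degree $w$ on $V$. Set $F_w:=0$ if $w\notin\bN_0$, and in both cases set $U(w):=J(w)/F_w$.

\begin{lemma}
\label{structure}
\begin{enumerate}
\item If $w\notin\bN_0$ and $w+\frac n2\notin\bN$, then $J(w)$ is the free $\mS$-module generated by $1$.
\item If $w\notin\bN_0$ and $\ell:=w+\frac n2\in\bN$, then $J(w)\cong\mS/q^\ell\mS\oplus\mS$, with generators $1$ and $|x|^{2\ell}$.
\item If $w\in\bN_0$, then $f\mapsto f\cdot1$ maps $\mS$ onto $F_w$ and is injective in degrees at most $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\notin\bN_0$. The coefficients in~\eqref{eqn:graded} are nonzero, so the powers $|x|^{2s}$ generate $J(w)$. By~\eqref{eqn:q}, $q|x|^{2s}$ is a nonzero multiple of $|x|^{2s+2}$ unless $s+1=w+\frac n2$, in which case it is zero. We thus obtain a surjection onto $J(w)$ from the module in (1) or (2). It is bijective because both sides have the same dimension in each degree.

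If $w\in\bN_0$, the same two formulas show that $1$ generates $F_w$. Since $F_w$ contains all polynomials of degree at most $w$, counting dimensions gives the injectivity.
\end{proof}

\begin{corollary}
\label{reduction}
Let $k\le n$ and $w_1\notin\bN_0$, and set $N:=J(w_2)\otimes\dots\otimes J(w_r)$. If $w_1\notin\mI_k$, then $\dim\mD_k(\mathbf w)=d$. If $w_1=\ell-\frac n2\in\mI_k$, then
\[
 \dim\mD_k(\mathbf w)=d+\dim\ker\bigl(q^\ell\colon N^{(k-\ell)}\to N^{(k)}\bigr).
\]
\end{corollary}

\begin{proof}
Modulo the image of the $K_a$, the map $f\otimes\varphi\mapsto f(-K)\varphi$ identifies $\mS\otimes N$ with $N$, and $(\mS/q^\ell\mS)\otimes N$ with $N/q^\ell N$. By Lemma~\ref{structure}, $(J/KJ)^{(k)}$ is therefore $N^{(k)}$ if $w_1\notin\mI_k$, and is $\bigl(N^{(k)}/q^\ell N^{(k-\ell)}\bigr)\oplus N^{(k-\ell)}$ otherwise. Since $r-1$ vectors have $\binom r2$ inner products, $\dim N^{(k)}=d$. Now apply~\eqref{eqn:dual}.
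\end{proof}

The next lemma shows that this kernel usually lies in a finite-dimensional submodule.

\begin{lemma}
\label{injective}
Let $N'$ be a tensor product, possibly empty, of modules $J(w_i)$.
\begin{enumerate}
\item For all $w,w'\in\bR$, the map $q$ is injective on $U(w)\otimes U(w')\otimes N'$.
\item Let $w\in\bN_0$ and $1\le\ell\le k\le n/2$. The kernel of $q^\ell$ on $(U(w)\otimes N')^{(k-\ell)}$ is zero unless $w=0$ and $n=2k$. In that case it has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $U(w)$ and $U(w')$ by powers of $|x|^2$, and filter $N'$ by degree. These filtrations are finite in each degree. Each graded piece of $U(w)$ is an ideal of $R$: all of $R$ if $w\notin\bN_0$, and the part of degree greater than $w-s$ otherwise. The coefficients in~\eqref{eqn:graded} are nonzero there, so after rescaling the homogeneous components, $K_a$ acts as multiplication by $x_a$. The same holds for $U(w')$, while $K_a$ acts as zero on the graded pieces of $N'$. Thus $q$ acts on the associated graded of the tensor product as multiplication by the nonzero element $|x+x'|^2=2x\cdot x'$ of $R\otimes R$. This ring is a domain, because $|x|^2$ is irreducible over $\mathbb C$ for $n\ge3$. This proves (1).

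For (2), let $\varphi\ne0$ be in the kernel, and let $\varphi_0$ be its component of lowest degree in $N'$. Then $(q^\ell\otimes1)\varphi_0=0$. The summands $|x|^{2s}\mH_m$ of $U(w)$ which occur in $\varphi_0$ satisfy $s+m>w$ and $2s+m\le2(k-\ell)$. By~\eqref{eqn:q}, $q^\ell$ acts on such a summand as $|x|^{2\ell}$ times
\[
 \prod_{j=0}^{\ell-1}2(w-s-j-m)(2w+n-2-2s-2j).
\]
Here $w-s-j-m<0$ and $2w+n-2-2s-2j\ge2w+n-2k\ge0$. So the product vanishes only if $w=0$, $n=2k$ and $s=k-\ell$. In that case $\varphi_0$ is a nonzero multiple of $|x|^{2(k-\ell)}\otimes1$. The coefficient of this element is therefore an injective functional on the kernel.
\end{proof}

In the finite-dimensional submodule we use a positivity argument of Lefschetz type (cf.\ the strong Lefschetz property in the $\mathfrak{sl}(2)$ problem~\cite{Mt}).

\begin{lemma}
\label{lefschetz}
Let $w_2,\dots,w_r\in\bN_0$, and set $W:=w_2+\dots+w_r$ and $F:=F_{w_2}\otimes\dots\otimes F_{w_r}$. Then $\dim F^{(e)}=c(e)$ for $e\le n$. Moreover, $q\colon F^{(e-1)}\to F^{(e)}$ is surjective whenever $2e>W$.
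\end{lemma}

\begin{proof}
The space $F_w$ is spanned by the products $|x|^{2s}f$ with $f$ homogeneous and $s+\deg f\le w$. Hence $F^{(e)}$ is spanned by the monomials $\prod_{i\le j}(x_i\cdot x_j)^{m_{ij}}$ counted by $c(e)$. They are independent if $e\le n$.

On $F_w$, the operators $\partial_a$ and $-K_a/2$ are induced by the vector fields $\xi^+\partial_{\xi^a}-\xi^a\partial_{\xi^-}$ and $\xi^a\partial_{\xi^+}-\xi^-\partial_{\xi^a}$. These preserve harmonic polynomials on $V$, and they are mutually adjoint for the positive definite inner product $\langle f,f'\rangle=(f(\partial_\xi)f')(0)$. Give $F$ the product inner product, let $\partial_a$ act on $F$ by the Leibniz rule, and set $L:=\sum_a\partial_a^2$. The adjoint of $L$ is $q/4$, so it suffices to show that $L$ is injective on $F^{(e)}$.

Let $E$ be the total degree operator and set $M_{ba}:=\sum_j(x_{jb}\partial_{x_{ja}}-x_{ja}\partial_{x_{jb}})$. Then
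\begin{align*}
 [\partial_a,K_b]&=2\delta_{ab}(E-W)+2M_{ba},\\
 [\partial_a,q]&=K_a\bigl(4(E-W)+4-2n\bigr)+4\sum_bK_bM_{ba}.
\end{align*}
Let $\varphi\in F^{(e)}$ and $h:=2e-W>0$. Since $M_{ba}\varphi=0$ and $\sum_aM_{ba}\partial_a\varphi=(n-1)\partial_b\varphi$,
\begin{align*}
 [L,q]\varphi&=(4h+4-2n)\sum_a\partial_aK_a\varphi+(4h+2n-4)\sum_aK_a\partial_a\varphi\\
 &=8h\sum_a\partial_aK_a\varphi-4nh(2h+n-2)\varphi .
\end{align*}
If $L\varphi=0$, then pairing with $\varphi$ gives
\[
 \tfrac14\|q\varphi\|^2=-4h\sum_a\|K_a\varphi\|^2-4nh(2h+n-2)\|\varphi\|^2 ,
\]
and hence $\varphi=0$.
\end{proof}

We can now treat all weights.

\begin{proof}[Proof of Theorem~\ref{dimension}]
Set $B:=\{i\in\{0,\dots,r\}:w_i\notin\bN_0\}$. If $w_i\notin\mI_k$ for some $i\in B$, then reordering and applying Corollary~\ref{reduction} shows that the dimension is $d$. So assume that $w_i\in\mI_k$ for all $i\in B$. These weights are then negative and at most $k-\frac n2$. When $B\ne\emptyset$ we arrange that $1\in B$, write $w_1=\ell-\frac n2$, and let $Z$ be the kernel in Corollary~\ref{reduction}.

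\emph{Suppose that $|B|\ge3$.} The weights indexed by $B$ have sum less than $2k-n$, so by~\eqref{eqn:sum} some index lies outside $B$. We may thus assume that $1,2,3\in B$. Then $J(w_2)=U(w_2)$ and $J(w_3)=U(w_3)$, and Lemma~\ref{injective}(1) gives $Z=0$.

In the next two cases we have $w_2,\dots,w_r\in\bN_0$. Let $F$ and $W$ be as in Lemma~\ref{lefschetz}. For $j\ge2$, let $N_j$ be the quotient of $N$ obtained by replacing $J(w_j)$ with $U(w_j)$, and let $Z_j$ be the kernel of $q^\ell$ on $N_j^{(k-\ell)}$. The kernels of the maps $N\to N_j$ intersect in $F$, so there is an exact sequence
\begin{equation}
 \label{eqn:exact}
 0\to Z\cap F\to Z\to\bigoplus_{j=2}^rZ_j .
\end{equation}

\emph{Suppose that $|B|=2$.} Reorder the weights as in case (1) of the theorem, so that $\ell=\ell_1$. We claim that every $Z_j$ vanishes. By Lemma~\ref{injective}(2), we need only consider $w_j=0$ and $n=2k$. Let $\mD'\subset\mD_k(\mathbf w)$ consist of the operators which vanish when $u_j$ is constant. It is described by~\eqref{eqn:dual} with $U(0)$ in place of $J(w_j)$, so the proof of Corollary~\ref{reduction} gives
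\[
 \dim\mD'=\dim N_j^{(k)}+\dim Z_j .
\]
By~\eqref{eqn:sum}, some $w_i$ is positive, and necessarily $i\notin\{0,1,j\}$. Interchanging the slots $0$ and $i$ changes neither $\dim\mD'$ nor $\dim N_j^{(k)}$, and hence does not change $\dim Z_j$. After the interchange, $N_j$ has both $U(0)$ and $J(w_0)=U(w_0)$ among its factors. So Lemma~\ref{injective}(1) proves the claim.

It follows that $Z$ is the kernel of $q^{\ell_1}\colon F^{(k-\ell_1)}\to F^{(k)}$. Since $W=2k-\ell_0-\ell_1\le2(k-\ell_1)$, this map is surjective by Lemma~\ref{lefschetz}. Therefore $\dim Z=c(k-\ell_1)-c(k)$.

\emph{Suppose that $B=\{1\}$.} If $n=2k$, then some weight is positive, and we arrange that $w_0>0$. Whether or not $n=2k$, we then have
\[
 W=(k-\ell)-\Bigl(\frac n2-k\Bigr)-w_0<k-\ell .
\]
Since $F$ has no elements of degree greater than $2W$, we get $Z\cap F=0$. By~\eqref{eqn:exact} and Lemma~\ref{injective}(2), $Z=0$ if $n>2k$, while $\dim Z$ is at most the number of zero weights if $n=2k$.

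To see that this bound is attained, let $n=2k$ and $w_j=0$, and set
\[
 \varphi_j:=|x_j|^{2w_0}\prod_{i\ge2,\ i\ne j}|x_i-x_j|^{2w_i}\in N^{(k-\ell)} .
\]
Multiplication by $|x_j|^2$ is $\mS$-linear if it is taken to raise the $j$-th weight by one. Likewise, multiplication by $|x_i-x_j|^2$ is $\mS$-linear if it raises the $i$-th and $j$-th weights by one. Thus $\varphi_j$ is the image of $1$ under an $\mS$-linear map from the tensor product whose $j$-th factor is $J(-w_0-W)=J(w_1)$ and whose other factors are $J(0)$. Since $K_a1=0$ in $J(0)$ and $q^\ell1=0$ in $J(w_1)$, we conclude that $\varphi_j\in Z$. These elements are independent, because $\varphi_j$ is the only one which depends on $x_j$.

\emph{Suppose that $B=\emptyset$.} By~\eqref{eqn:sum}, $n=2k$ and all weights vanish. There are $d$ monomials in $A_k$ free of $y_{11},\dots,y_{rr}$, so Lemma~\ref{system} gives $\dim\mD_k(\mathbf w)\le d+r$. The $r$ monomials $y_{jj}^k$ are solutions. It remains to find $d$ independent solutions in the span $A'$ of the other monomials.

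Keep $w_1=\dots=w_r=0$, and replace $n$ in~\eqref{eqn:T} by a parameter $\nu$. For each integer $\nu>2k$ the system has at least $d$ independent solutions, by Corollary~\ref{reduction} applied to the negative weight $w_0=2k-\nu$. They lie in $A'$, because the coefficient of $y_{jj}^{k-1}$ in $T_jP$ is $2k(\nu-2k)$ times the coefficient of $y_{jj}^k$ in $P$. Hence the restriction of $(T_1,\dots,T_r)$ to $A'$ has rank at most $\dim A'-d$ for infinitely many $\nu$. Its minors are polynomials in $\nu$, so the same bound holds at $\nu=2k$.
\end{proof}

\section{Curved analogues from the ambient space}
\label{sec:ambient}

Let $\cg$ be any metric of the form~\eqref{eqn:normal}. Given $z\in\mG$, define
\[
 \Phi_z(\xi):=\exp_z(\xi-X_z)
\]
for $\xi\in T_z\cmG$ near $X_z$. This is a local diffeomorphism with $\Phi_z(X_z)=z$. Although it is not an isometry in general, it respects the two structures which are needed to define densities.

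\begin{lemma}
\label{exp}
For $\xi$ near $X_z$, we have $Q(\Phi_z(\xi))=\cg_z(\xi,\xi)$ and $(d\Phi_z)_\xi(\xi)=X_{\Phi_z(\xi)}$.
\end{lemma}

\begin{proof}
Let $\gamma(s):=\exp_z(s(\xi-X_z))$. Since $\widetilde\nabla X=\mathrm{Id}$, the field $Y:=X+(1-s)\gamma'$ is parallel along $\gamma$. It satisfies $Y(0)=\xi$ and $Y(1)=X_{\Phi_z(\xi)}$, which gives the first identity.

Differentiating $\widetilde\nabla X=\mathrm{Id}$ gives $\widetilde R(\cdot,\cdot)X=0$. By the symmetries of the curvature tensor, $\widetilde R(Y,\gamma')\gamma'=\widetilde R(X,\gamma')\gamma'=0$. Hence $sY$ is the Jacobi field along $\gamma$ with initial value $0$ and initial derivative $\xi$. Its value at $s=1$ is $(d\Phi_z)_\xi(\xi)$, which gives the second identity.
\end{proof}

This lets us apply a flat operator in each tangent space.

\begin{proof}[Proof of Theorem~\ref{curved}]
Let $D\in\mD_k(\mathbf w)$ have symbol $P$, and let $u_i\in\mE[w_i]$. By Lemma~\ref{exp}, $u_i\circ\Phi_z$ is defined near $X_z$ on the null cone of $T_z\cmG$, and is homogeneous of degree $w_i$ there. Since $D$ is invariant, it acts on such functions by means of any isometry $T_z\cmG\cong V$ which sends $X_z$ into the forward cone. Define
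\begin{equation}
 \label{eqn:definition}
 D^{\cg}(u_1\otimes\dots\otimes u_r)(z):=D\bigl((u_1\circ\Phi_z)\otimes\dots\otimes(u_r\circ\Phi_z)\bigr)(X_z).
\end{equation}

We first check the weight. The dilation $\delta_c\colon t\mapsto ct$ is a homothety. Hence $I:=c^{-1}d\delta_c\colon T_z\cmG\to T_{\delta_cz}\cmG$ is an isometry with $I(cX_z)=X_{\delta_cz}$ and $\Phi_{\delta_cz}(cI\xi)=\delta_c\Phi_z(\xi)$. So the homogeneous extensions of $u_i\circ\Phi_z$ and $u_i\circ\Phi_{\delta_cz}$ correspond under $I$. It follows that~\eqref{eqn:definition} is a density of weight $w_1+\dots+w_r-2k$.

We next check naturality. Regard the $u_i$ as functions on $M$ using $g$. At $z=(1,x,0)$ we have $\cg_z=2\,dt\,d\rho+g_x$ and $X_z=\partial_t$. Thus~\eqref{eqn:definition} equals
\[
 P(\partial_{v_i}\cdot\partial_{v_j})\prod_{i=1}^r(t^{w_i}u_i)\Bigl(\exp_z\bigl(v_i-\tfrac12|v_i|^2\partial_\rho\bigr)\Bigr)\Big|_{v_1=\dots=v_r=0},
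\]
where $v_i\in T_xM$. By the geodesic equation, this is a universal polynomial in $g^{-1}$ and the coordinate derivatives of $g$, the $g^{(j)}$ and the $u_i$. It is independent of the coordinates on $M$. By Weyl's invariant theory, it is a linear combination of complete contractions of covariant derivatives of $\Rm$, the $g^{(j)}$ with $j\ge1$, and the $u_i$.

Replacing $g_\rho$ by $c^2g_{\rho/c^2}$ changes~\eqref{eqn:normal} only by a diffeomorphism which fixes $\mG$. For fixed functions $u_i$ on $M$, it therefore multiplies the above expression by $c^{-2k}$. Assign order $1$ to each covariant derivative, order $2$ to $\Rm$, and order $2j$ to $g^{(j)}$. A complete contraction of total order $\kappa$ is multiplied by $c^{-\kappa}$, so only those of total order $2k$ are needed. If $2k\le n$, the only such contraction which can contain a $g^{(j)}$ with $j\ge n/2$ is $u_1\cdots u_r\tr_gg^{(n/2)}$.

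Now let $\cg$ be an ambient metric. Since $n$ is odd or $k\le n/2$, (A1) shows that $D^{\cg}$ is a natural operator $D^g$, independent of the choice of $g_\rho$. Definition~\eqref{eqn:definition} is unchanged by the diffeomorphisms of (A2), so $D^g$ is conformally invariant. For the Euclidean metric, $\Phi_z$ is the canonical identification of $T_zV$ with $V$, and $D^g=D$. Hence $D^g$ is a curved analogue of $D$.

Finally, let $k\le n/2$ and let $P\in A_k$ be arbitrary. The symmetrized covariant derivatives of a function $\cu$ at $z$ are the partial derivatives of $\cu\circ\Phi_z$ at $X_z$. By Lemma~\ref{exp}, $\cD_P$ is therefore tangential on $\cmG$ if and only if it is tangential on $V$.

On $V$, replace $\cu_j$ by $Qf$, where $f$ is homogeneous of degree $w_j-2$. By the Leibniz rule, the result is, modulo $Q$, the operator with symbol $2\xi\cdot\partial_{p_j}P+\Delta_{p_j}P$ applied with $f$ in the $j$-th slot. By~\eqref{eqn:chain} in dimension $n+2$ and Euler's identity, this symbol may be replaced by
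\[
 2\sum_i(w_i-2\delta_{ij}-E_i)\partial_{ij}P+(n+2)\partial_{jj}P+\sum_{i,m}y_{im}\partial_{ij}\partial_{jm}P=T_jP .
\]
For any polynomial $P'$, the operator $\cD_{P'}$ applied to extensions independent of $\xi^-$ restricts to the operator on $\bR^n$ with symbol $P'$. Taking $P'=T_jP$ shows that $\cD_P$ is tangential if and only if all $T_jP$ vanish. By Lemma~\ref{system}, this means that $P$ is the symbol of some $D\in\mD_k(\mathbf w)$. Taking $P'=P$ shows that $\cD_P$ then induces $D$ on the sphere, and hence induces~\eqref{eqn:definition} in general.
\end{proof}

\section{Curved analogues beyond the critical order}
\label{sec:tractor}

The hypothesis of Theorem~\ref{supercritical} makes one of the modules $J(w_i)$ free. We use this to factor a flat operator through tractor operators, which are available on every conformal manifold.

\begin{proof}[Proof of Theorem~\ref{supercritical}]
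Reorder the weights so that $w_1+\frac n2\notin\bN$. Since $n$ is even, $w_1\notin\bN_0$. By Lemma~\ref{structure}(1), $J(w_1)$ is freely generated by $1$.

For $m\in\bN$, let $\mathcal A_mu_1$ be the trace-free symmetric part of $\mathsf D_{A_1}\cdots\mathsf D_{A_m}u_1$. For $i\ge2$, let $\mathcal Bu_i:=(u_i,\mathbb Du_i,\dots,\mathbb D^{2k}u_i)$. These are natural, conformally invariant operators with values in weighted tractor bundles. On the sphere, evaluation at $o$ gives $H$-equivariant maps from jets to the corresponding finite-dimensional representations $\bW_i$. Grading the $\bW_i$ by the eigenvalues of the dilations, we obtain degree-preserving module maps
\[
 \alpha_m\colon J(w_1)\to\bW_1,\qquad\beta_i\colon J(w_i)\to\bW_i\quad(i\ge2).
\]
The vector fields $\mathbb D_{AB}$ include the translations of $\bR^n$, so $\beta_i$ is injective in degrees at most $2k$.

We claim that $\alpha_m$ is surjective, and is injective in degrees at most $m$. By~\eqref{eqn:tractor}, on the null cone
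\[
 \xi^{A_1}\cdots\xi^{A_m}\mathsf D_{A_1}\cdots\mathsf D_{A_m}u_1=\prod_{j=0}^{m-1}(w_1-j)(n+2w_1-2j-2)\,u_1 ,
\]
and the constant is nonzero. The space $\bW_1$ consists of the trace-free symmetric $m$-tensors on $V$, twisted by a character of $H$. Contraction with $\xi^{\otimes m}$ identifies it with $F_m$ as an $\mS$-module. Under this identification $\alpha_m(1)$ is a homogeneous polynomial which does not vanish at $x=0$, and so is a nonzero constant. The claim now follows from Lemma~\ref{structure}(3).

Let $\lambda$ be the functional of $D\in\mD_k(\mathbf w)$. Set $N:=\bigotimes_{i\ge2}J(w_i)$, $\bW:=\bigotimes_{i\ge2}\bW_i$ and $\beta:=\bigotimes_{i\ge2}\beta_i$. Then $\beta$ is injective in degree $2k$. By complete reducibility, there is an $O(n)$-invariant functional $\mu_0$ on $\bW$, supported in degree $2k$, such that $\mu_0(\beta\varphi)=\lambda(1\otimes\varphi)$ for all $\varphi\in N$. Since $J(w_1)$ is free, we may define a functional $\mu$ on $J(w_1)\otimes\bW$ by
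\[
 \mu\bigl((f\cdot1)\otimes\omega\bigr):=\mu_0\bigl(f(-K)\omega\bigr),\qquad f\in\mS .
\]
It is $O(n)$-invariant, is supported in degree $2k$, and annihilates the image of each $K_a$. Moreover, $\mu\circ(1\otimes\beta)=\lambda$, since both sides annihilate $KJ$ and they agree on $1\otimes N$.

Since $\bW$ is finite-dimensional and graded, we can choose $m$ so large that every homogeneous $f$ of degree greater than $m$ acts as zero on it. By the claim, $\mu=\bar\mu\circ(\alpha_m\otimes1)$ for a unique functional $\bar\mu$ on $\bW_1\otimes\bW$. This functional inherits the three properties of $\mu$. It is therefore an $H$-equivariant map to the character which defines $\mE[w_1+\dots+w_r-2k]$. The induced bundle map gives a natural, conformally invariant operator
\[
 D^g(u_1\otimes\dots\otimes u_r):=\bar\mu\bigl(\mathcal A_mu_1\otimes\mathcal Bu_2\otimes\dots\otimes\mathcal Bu_r\bigr).
\]
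On the sphere its value at $o$ is $\bar\mu\circ(\alpha_m\otimes\beta)=\lambda$, so it equals $D$.
\end{proof}

\section{Formally self-adjoint operators}
\label{sec:fsa}

Set $p_0:=-p_1-\dots-p_r$. Permuting $p_0,\dots,p_r$ defines an action of $\mathfrak S_{r+1}$ on $A_k=\Sym^kA_1$ which does not depend on $n$. By integration by parts, this action corresponds to permuting the slots of the Dirichlet form. So an operator on the sphere is formally self-adjoint exactly when its symbol is $\mathfrak S_{r+1}$-invariant. We count the invariant solutions by letting the dimension tend to infinity.

\begin{proof}[Proof of Theorem~\ref{fsa}]
Let $\theta\in(0,1/n]$. In~\eqref{eqn:T}, replace $n$ by $\nu:=1/\theta$ and each $w_i$ by $(2k-\nu)/(r+1)$, and multiply by $\theta$. The resulting operator $T_j(\theta)$ is affine in $\theta$, and extends to $\theta=0$ by
\[
 T_j(0)=\partial_{jj}-\frac2{r+1}\sum_{i=1}^r\partial_{ij}.
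\]
Let $Z(\theta)\subset A_k$ be the common kernel of the $T_j(\theta)$. The coefficient in~\eqref{eqn:triangular} becomes
\[
 2s\Bigl(\frac{r-1}{r+1}(1-2k\theta)+2(k-s)\theta\Bigr),
\]
which is positive for $1\le s\le k$ and $0\le\theta\le1/n$. As in Lemma~\ref{system}(2), setting $y_{11}=\dots=y_{rr}=0$ is therefore an injective map from $Z(\theta)$ to a space of dimension $d$. When $\nu\ge n$ is an integer, Corollary~\ref{reduction} gives $\dim Z(1/\nu)\ge d$. Since minors are polynomials in $\theta$, this inequality holds for all $\theta$. So the injective map is bijective for each $\theta\in[0,1/n]$. By Cramer's rule, its inverse is rational in $\theta$ and has no poles in this interval.

The space $Z(1/\nu)$ is $\mathfrak S_{r+1}$-stable for all integers $\nu\ge n$, because the $r+1$ weights are equal. By rationality, every $Z(\theta)$ is stable. The dimension of its invariant subspace is the trace of the averaging projection. This is continuous in $\theta$, and hence constant. We may thus compute it at $\theta=0$.

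The $T_j(0)$ are $r$ independent constant vector fields. Hence $Z(0)=\Sym^kY$, where $Y\subset A_1$ is their common kernel and has codimension $r$. The space $Y=\{y\in A_1:y^k\in Z(0)\}$ is $\mathfrak S_{r+1}$-stable. Direct substitution shows that it contains the invariant element $\sum_{i=0}^r|p_i|^2=2\sum_{1\le i\le j\le r}y_{ij}$.

The products $p_i\cdot p_j$ with $0\le i<j\le r$ form a basis of $A_1$. So $A_1$ is the permutation representation on two-element subsets. This is the sum of the trivial representation, the $r$-dimensional standard representation, and $\mM_r$. The last is zero if $r=2$, and otherwise is irreducible of dimension $(r+1)(r-2)/2\ne r$. It follows that $Y\cong\bR\oplus\mM_r$, and hence
\[
 Z(0)\cong\bigoplus_{j=0}^k\Sym^j\mM_r .
\]
This proves the dimension formula. If $r=3$, then $\mM_3$ is the plane $\{a_1+a_2+a_3=0\}\subset\bR^3$, on which $\mathfrak S_4$ acts through its quotient $\mathfrak S_3$. The invariant polynomials on this plane are freely generated in degrees two and three, which gives the stated count.

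Finally, let $D\in\mD_k(\mathbf w)$ be formally self-adjoint, and let $D^g$ be the curved analogue given by Theorem~\ref{curved}. Average the Dirichlet form of $D^g$ over $\mathfrak S_{r+1}$. Since all weights are equal, the result is conformally invariant. By integration by parts it is the Dirichlet form of a natural operator. This operator is formally self-adjoint and conformally invariant, and it equals $D$ at the Euclidean metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alexakis, \emph{On conformally invariant differential operators}, arXiv:math/0608771.

\bibitem{BEGo} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994).

\bibitem{BEGr} T.~N. Bailey, M.~G. Eastwood and C.~R. Graham, \emph{Invariant theory for conformal and CR geometry}, Ann. of Math. (2) \textbf{139} (1994).

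\bibitem{Bo} S.~Bouarroudj, \emph{The ternary invariant differential operators acting on the spaces of weighted densities}, arXiv:0806.1044.

\bibitem{CC} J.~S. Case and O.~Cieslak, \emph{Conformally covariant tridifferential operators via the Fefferman--Graham ambient space}, arXiv:2511.10402.

\bibitem{CLY} J.~S. Case, Y.-J. Lin and W.~Yuan, \emph{Curved versions of the Ovsienko--Redou operators}, arXiv:2206.02476.

\bibitem{CY} J.~S. Case and Z.~Yan, \emph{Formal self-adjointness of a family of conformally invariant bidifferential operators}, arXiv:2405.09532.

\bibitem{ChY} S.~Chern and Z.~Yan, \emph{Juhl type formulas for curved Ovsienko--Redou operators}, arXiv:2407.12280.

\bibitem{Cl1} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms, I}, Transform. Groups \textbf{21} (2016).

\bibitem{Cl2} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms, II}, Transform. Groups \textbf{22} (2017).

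\bibitem{ER} M.~G. Eastwood and J.~W. Rice, \emph{Conformally invariant differential operators on Minkowski space and their curved analogues}, Comm. Math. Phys. \textbf{109} (1987).

\bibitem{FG} C.~Fefferman and C.~R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.

\bibitem{Go} A.~R. Gover, \emph{Invariant theory and calculus for conformal geometries}, Adv. Math. \textbf{163} (2001).

\bibitem{GH} A.~R. Gover and K.~Hirachi, \emph{Conformally invariant powers of the Laplacian: a complete nonexistence theorem}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem{GJMS} C.~R. Graham, R.~Jenne, L.~J. Mason and G.~A.~J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992).

\bibitem{KOSS} T.~Kobayashi, B.~{\O}rsted, P.~Somberg and V.~Sou\v{c}ek, \emph{Branching laws for Verma modules and applications in parabolic geometry. I}, Adv. Math. \textbf{285} (2015).

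\bibitem{Kr} J.~Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, Ph.D. thesis, University of Adelaide, 2008, arXiv:0904.3311.

\bibitem{Mt} W.~Mtaouaa, \emph{$\mathfrak{sl}(2)$- and $\mathfrak{osp}(1|2)$-invariant multidifferential operators}, arXiv:2611.08418.

\bibitem{OR} V.~Ovsienko and P.~Redou, \emph{Generalized transvectants--Rankin--Cohen brackets}, Lett. Math. Phys. \textbf{63} (2003).

\bibitem{We} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
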